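\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.05in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lmm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\def\C{\mathbb C}
\def\R{\mathbb R}
\def\Q{\mathbb Q}
\def\Z{\mathbb Z}
\def\P{\mathbb P}
\def\bE{\mathbb E}
\def\cC{\mathcal C}
\def\cI{\mathcal I}
\def\ff{\mathfrak f}
\def\fd{\mathfrak d}
\def\fN{\mathfrak N}
\def\CM{\overline{\mathcal M}}
\def\RM{\mathbb R\overline{\mathcal M}}
\def\fM{\overline{\mathfrak M}}
\def\ev{\mathrm{ev}}
\def\Top{\Lambda^{\mathrm{top}}}
\def\lr#1{\langle#1\rangle}
\def\ov#1{\overline{#1}}
\def\wt#1{\widetilde{#1}}
\def\wh#1{\widehat{#1}}
\def\lra{\longrightarrow}

\begin{document}

\title{A Short Proof of the Algebraic Properties\\ of Real Gromov-Witten Invariants}
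\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We give a short proof of Georgieva and Zinger's axioms and reconstruction theorems
for real Gromov-Witten invariants, starting from the construction of these invariants.
The formulas at isolated real nodes follow formally from those at conjugate pairs of nodes,
and both reconstruction theorems follow from the topology of a single nodal curve.
Two signs involving odd cohomology and one term of the descendant recursion
are corrected along the way.
\end{abstract}

\tableofcontents

\section{Introduction}

Gromov-Witten (or GW-) invariants are seldom computed from their definition.
What makes them accessible is the list of relations drawn up by Kontsevich and Manin~\cite{KM},
together with the reconstruction theorems it implies.
For curves invariant under an anti-symplectic involution, invariants of all genera
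were constructed by Georgieva and Zinger~\cite{GZ1},
who later found the real counterparts of these relations~\cite{GZ}.
Their proof draws on the orientation comparisons of~\cite{GZ2,GZgeom},
on the reconstruction argument of~\cite{GZenum}, and
on the cohomology ring of the moduli space of real rational curves,
determined in~\cite{CGZ} through the tower of blowups built in~\cite{CZ}.
In this note the relations are obtained without these inputs.

Throughout, $(X,\omega)$ is a compact connected symplectic manifold of dimension~$2n$
with $n$ odd, and $\phi$ is an involution of~$X$ with $\phi^*\omega=-\omega$
and fixed locus~$X^\phi$.
A \textsf{real bundle pair} is a complex vector bundle with an antilinear involution
covering the involution of its base.
Examples are $TX$, $L\oplus\phi^*\ov L$, and $L\otimes\phi^*\ov L$
for a complex line bundle~$L$ over~$X$.

\begin{dfn}[\cite{GZ1,GI}]
A \textsf{real orientation} is a choice of a complex line bundle $L$ over~$X$,
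of a homotopy class of isomorphisms of real bundle pairs
$\Top_\C TX\approx L\otimes\phi^*\ov L$, and of a spin structure on
$TX^\phi\oplus L^*|_{X^\phi}$.
Here $X^\phi$ is oriented by declaring the vectors $v\otimes v$ positive.
\end{dfn}

\begin{thm}\label{main_thm}
For every real orientation on $(X,\omega,\phi)$, the real GW-invariants~\eqref{GW_e}
and the linear maps~\eqref{I_e} are well defined, and
the properties \ref{R1}--\ref{R15} and Theorems~\ref{recon_thm} and~\ref{TRR_thm} below hold.
\end{thm}

This is \cite[Theorem~1.1]{GZ}, with the corrections listed in Remark~\ref{corr_rmk}.
As in~\cite{GZ}, the existence of the oriented virtual classes and their
formal properties are taken from the literature; we state them in Section~\ref{MS_subs}.
The proof is shortened in four places.
\begin{enumerate}[label=(\arabic*),leftmargin=*]
\item An isolated real node is what remains when a real sphere,
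attached along a conjugate pair of nodes, loses its only pair of marked points.
The axioms at such a node thus follow from the other axioms, and
the comparison of orientations in \cite[Proposition~3.16]{GZgeom} is not needed.
This resembles the treatment of a crosscap as an insertion in a Klein TQFT; see~\cite{GI}.

\item The three remaining comparisons are read off from one table.
The bookkeeping for the target follows \cite[Section~3]{GZgeom}.
The comparison for the domain at a conjugate pair of nodes, first carried out in~\cite{GZ2},
is reduced to complex linear algebra by splitting off a conjugate pair of spheres.

\item Reconstruction requires only that cohomology classes on the moduli space of real rational curves
be detected by their integrals and boundary restrictions.
We see this from the homology of one fiber of the forgetful map.
The induction on marked points goes back to Keel~\cite{Keel}.

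\item The descendant recursion is the relation of Lee and Pandharipande~\cite{LP}
for the two points of one conjugate pair.
We prove it for any continuous family of rational curves, so
the assumption on the dimensions of strata made in the proof in~\cite{GZ} disappears.
As in~\cite{Ztrr}, such a recursion also yields the real WDVV relation.
\end{enumerate}

\begin{rmk}\label{corr_rmk}
The theorem cannot be proved exactly as printed in~\cite{GZ}.
Our formulas differ from the printed ones in three ways.
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item The first identity of~\ref{R14} contains an additional factor $(-1)^{(g_1-1)|e_j|}$.
\item In the two identities at an isolated real node, $-(-1)^{g(n+1)/2}$ replaces $(-1)^{g+|\mu|}$.
\item In Theorem~\ref{TRR_thm}, $\ev_i^*(\phi^*\mu-\mu)$ replaces $-2\,\ev_i^*\mu$.
\end{enumerate}
Changes (a) and~(b) have no effect if $X$ has no odd rational cohomology.
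Change~(c) has none if $\phi^*\mu=-\mu$, which is the case treated by the proof in~\cite{GZ}.
Section~\ref{eg_subs} gives a counterexample to the printed version for each of (a), (b), and~(c).
\end{rmk}

Section~\ref{nota_sec} fixes conventions.
Section~\ref{RGW_sec} states all parts of Theorem~\ref{main_thm} and proves them,
apart from {\it Genus Reduction} and {\it Splitting}.
These two are proved in Section~\ref{split_sec},
whose first subsection contains all the work with determinant lines
and uses none of \ref{R1}--\ref{R15}.

\section{Notation and conventions}
\label{nota_sec}

Homology and cohomology have rational coefficients unless indicated otherwise,
and classes are assumed homogeneous.
Let $[\ell]=\{1,\ldots,\ell\}$, and let $H^*_\pm(X)$ be the $(\pm1)$-eigenspaces of~$\phi^*$.
For $B\in H_2(X;\Z)$, put $\fd(B)=B-\phi_*B$ and $c_1(B)=\lr{c_1(X,\omega),B}$.
We call $B$ \textsf{effective} if $\phi_*B=-B$ and either $B=0$ or $\omega(B)>0$.
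In this case $c_1(B)=2\lr{c_1(L),B}$ is even.
For a tuple $\mu=(\mu_1,\ldots,\mu_\ell)$ of classes on~$X$, we write $|\mu|$ for its total degree,
$\mu_I$ for the subtuple indexed by $I\subset[\ell]$, and
$$\varepsilon(I,J;\mu)=\sum_{i\in I,\,j\in J,\,i>j}|\mu_i||\mu_j|.$$

For a closed orbifold $M$, let $\wt H^*(M)$ be the cohomology of its orientation system.
Integration pairs it perfectly with~$H^*(M)$.
The sign conventions are those of~\cite{GZ}.
The integral of a cross product is the product of the integrals, and
a cooriented immersion $\iota\colon M'\to M$ pulls back twisted classes by means of
$\iota^*TM=TM'\oplus N$, with the normal bundle last.
The class $\Gamma$ dual to~$X^\phi$ satisfies $\int_X\mu\,\Gamma=\lr{\mu,[X^\phi]}$.
If $\{e_i\}$ is a basis of $H^*(X)$ and $(g^{ij})$ is the inverse of $(\int_Xe_ie_j)$,
then the diagonal of~$X^2$ is dual to $\sum g^{ij}e_i\times e_j$ and
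\begin{equation}\label{Gamma_e}
\Gamma=\sum_{i,j}g^{ij}e_i\lr{e_j,[X^\phi]}.
\end{equation}

Let $p\colon Z\to T$ be a map of compact Hausdorff spaces, or a representable map of such orbispaces,
whose fibers are finite cell complexes of dimension at most~$r$.
Suppose the fibers carry $r$-cycles which vary continuously, meaning that evaluation on them
is a map of sheaves $R^rp_*\Q\to\Q$.
The composition
\begin{equation}\label{trace_e}
Rp_*\Q\lra (R^rp_*\Q)[-r]\lra\Q[-r]
\end{equation}
defines \textsf{integration along the fibers}, $p_*\colon H^k(Z)\to H^{k-r}(T)$.
It is $H^*(T)$-linear, is additive in the cycles, and is given on $H^r(Z)$ by evaluation on them.
It commutes with pullback by any map of families that takes the chosen cycles to the chosen cycles.

A continuous family $\cC\to T$ of nodal curves over a compact base is locally induced
from versal holomorphic families.
A compatible choice of $\Q$-divisors on their bases defines a class in~$H^2(T)$:
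one pulls back the line bundles of an integral multiple, glues them, and takes~$c_1$.
No transversality is involved.
In particular, a locally constant weight $w_\nu$ on the nodes defines a class
$\sum_\nu w_\nu[t_\nu]$, where $t_\nu$ is the smoothing parameter of the node~$\nu$.
Divisors on the total spaces likewise define classes in~$H^2(\cC)$,
such as the class~$[z]$ of a section through smooth points.

\section{Real Gromov-Witten theory}
\label{RGW_sec}

\subsection{Moduli spaces}
\label{MS_subs}

A \textsf{symmetric surface} is a closed nodal Riemann surface~$\Sigma$
with an anti-holomorphic involution~$\sigma$.
Near a node fixed by~$\sigma$, the surface and its smoothings are $\xi_1\xi_2=t$ with $t\in\R$.
The node is an \textsf{$E$-node} if $\sigma(\xi_1,\xi_2)=(\bar\xi_2,\bar\xi_1)$
and an \textsf{$H$-node} if $\sigma(\xi_1,\xi_2)=(\bar\xi_1,\bar\xi_2)$.
Let $\CM_{g,\ell}$ be the Deligne-Mumford space.
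Let $\RM_{g,\ell}$ be its analogue for connected symmetric surfaces
with $\ell$ conjugate pairs~$z_i^\pm$;
for $g\ge0$ and $g+\ell\ge2$, this is a closed orbifold of dimension $3g-3+2\ell$.
Following \cite[Section~1.4]{GZ2}, we orient the circle~$\RM_{0,2}$ by the cross ratio
\begin{equation}\label{CR_e}
z_2^+/z_2^-\in\R\P^1,\qquad\text{where}\quad z_1^+=0,\quad z_1^-=\infty.
\end{equation}

A complex curve~$\Sigma$ marked by $I\sqcup J$ determines the \textsf{doublet} $\Sigma\sqcup\ov\Sigma$,
in which the marked points of~$\Sigma$ become $z_i^+$ for $i\in I$ and $z_j^-$ for $j\in J$.
There are six gluing immersions into~$\RM_{g,\ell}$:
$$\begin{array}{lll}
\iota^\C_{g,\ell}&\text{from }\RM_{g-2,\ell+2},\\[3pt]
\iota^\C_P&\text{from }\RM_{g_1,|I|+1}\times\RM_{g_2,|J|+1},&P=(g_1,g_2;I,J),\quad g_1+g_2=g-1,\\[3pt]
\iota^\C_{\wt P}&\text{from }\CM_{g',|I\sqcup J|+1}\times\RM_{g_0,|K|+1},\quad&
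\wt P=(g',g_0;I,J,K),\quad 2g'+g_0=g,\\[3pt]
\iota^\C_{g,(I,J)}&\text{from }\CM_{(g-1)/2,\ell+2},\\[3pt]
\iota^E_{g,\ell}&\text{from }\RM_{g-1,\ell+1},\\[3pt]
\iota^E_{g,(I,J)}&\text{from }\CM_{g/2,\ell+1}.
\end{array}$$
In each line the index sets partition~$[\ell]$, and a complex curve stands for its doublet.
The extra pairs are labeled $\ell+1$ and $\ell+2$;
on a doublet they count as elements of $I$ and~$J$, respectively.
In a product, $\ell+1$ is listed last in the first factor and $\ell+2$ first in the second.
The maps~$\iota^\C$ glue $z_{\ell+1}^\pm$ to~$z_{\ell+2}^\pm$ and are cooriented by
the complex smoothing parameter of the plus node.
The maps~$\iota^E$ glue $z_{\ell+1}^+$ to~$z_{\ell+1}^-$ and are cooriented by
the parameter~$t$ of the resulting $E$-node.

Fix an $\omega$-tame almost complex structure that is reversed by~$\phi$.
Let $\fM^\phi_{g,\ell}(B)$ be the space of degree~$B$ stable holomorphic maps~$u$,
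with $u\circ\sigma=\phi\circ u$, from connected genus~$g$ symmetric surfaces with $\ell$ conjugate pairs.
It is empty unless $B$ is effective, and also if $B=0$ and $g+\ell\le1$.
We denote by $\ev_i$ and~$\psi_i$ the evaluation map and the cotangent class at~$z_i^+$,
and by $\ff$ the stabilization map to~$\RM_{g,\ell}$.
On spaces of curves and of maps alike,
$\theta_i$ interchanges~$z_i^\pm$ and $\pi$ forgets the last pair.

\begin{lmm}\label{fiber_lmm}
The fiber $\wh\Sigma$ of $\pi$ over a point with domain~$\Sigma$ maps onto~$\Sigma$
by the position of~$z_{\ell+1}^+$.
This map collapses a circle to each real node and is bijective elsewhere.
At an $E$-node, the two branches are attached to the circle at two points.
At an $H$-node, the two punctured branches wrap around the circle with degrees $2$ and~$-2$.
\end{lmm}

\begin{proof}
Away from the real nodes, any bubble created by adding the pair has three special points
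and thus no moduli.
By Knudsen's construction~\cite{Kn}, adding two points $(x^\pm,y^\pm)$ near the same node
requires one more coordinate, $r=x^-/x^+=y^+/y^-\in\P^1$.
Write $z_{\ell+1}^+=(x,y)$.
At an $H$-node, $r=\bar x/x=y/\bar y$ lies on the unit circle, which gives the degrees.
At an $E$-node, $r=\bar y/x=y/\bar x$ lies in~$\R\P^1$.
Where $r\ne\infty$, we can use $(r,x)\in\R\times\C$ as coordinates, with
\begin{equation}\label{Echart_e}
y=r\bar x,\qquad t=r|x|^2.
\end{equation}
The two branches of the fiber $t=0$ meet the circle at $r=0$ and $r=\infty$.
\end{proof}

The sum of the components of~$\Sigma$ thus lifts to a cycle~$[\wh\Sigma]$.
A $2$-cycle on~$\wh\Sigma$ is determined by its multiplicities at generic points.
These cycles therefore vary continuously and are preserved by stabilization.
We obtain an integration map~$\pi_*$ with
\begin{equation}\label{basechange_e}
\pi_*\circ\ff^*=\ff^*\circ\pi_*.
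\end{equation}
The circles sweep out a subset of codimension~2, so orienting the fibers by~$z_{\ell+1}^+$
also defines $\pi^*$ on twisted classes.
This map is adjoint to~$\pi_*$.
Starting from~\eqref{CR_e}, it orients every~$\RM_{0,\ell}$,
and we use these orientations to identify $\wt H^*$ with~$H^*$ in genus~0.

The invariants are defined by \cite[Theorems~1.3,~1.4]{GZ1},
in the variant of \cite[Appendix]{GI} and \cite[Section~3.3]{GZgeom}.
According to these results, the orientation recalled in Section~\ref{orient_subs}
extends over all of $\fM^\phi_{g,\ell}(B)$ and gives it a virtual class of the even dimension
\begin{equation}\label{dim_e}
(1-g)(n-3)+2\ell+c_1(B),
\end{equation}
and the integrals~\eqref{GW_e} and~\eqref{I_e} do not depend on the almost complex structure.
By its definition, the orientation is preserved by permutations of the pairs, is reversed by
each~$\theta_i$, and is compatible with the orientation of the fibers of~$\pi$.
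Integrals over spaces of maps are always taken against the virtual class.
Like~\cite{GZ}, we use the following standard properties of the construction of this class~\cite{LT,FO}.
\begin{enumerate}[label=(V\arabic*),leftmargin=*]
\item\label{V1} If $B\ne0$ or $g+\ell\ge2$, the integral of a class $\eta$ over $\fM^\phi_{g,\ell+1}(B)$
equals the integral of $\pi_*\eta$ over $\fM^\phi_{g,\ell}(B)$.

\item\label{V2} A space $\fN$ of maps with a chosen conjugate pair of nodes can be cut out in two ways:
by the vanishing of the smoothing parameter of the plus node, or
by the condition $\ev_{\ell+1}=\ev_{\ell+2}$ on maps from the surfaces normalized at this pair.
For a given orientation of~$\fN$, both give the same virtual class.
For maps from disjoint unions, the virtual class is the product of those of the factors
up to orientation, with a doublet contributing the class of a complex moduli space.

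\item\label{V3} The virtual class of $\fM^\phi_{g,\ell}(0)=X^\phi\times\RM_{g,\ell}$
is dual to the Euler class of the obstruction bundle $TX^\phi\otimes(\bE^\R)^*$,
where $\bE^\R$ is the real part of the Hodge bundle.
\end{enumerate}
For $g$ odd, the bundle in~\ref{V3} has odd rank and so this virtual class vanishes.

Put $\ev^*\mu=(\ev_1^*\mu_1)\cdots(\ev_\ell^*\mu_\ell)$.
The \textsf{real GW-invariants} and the linear maps
$\cI^\phi_{g,\ell,B}\colon H^*(X)^{\otimes\ell}\to\wt H^*(\RM_{g,\ell})$ are defined by
\begin{align}
\label{GW_e}
\lr{\tau_{a_1}(\mu_1),\ldots,\tau_{a_\ell}(\mu_\ell)}^\phi_{g,B}
&=\int_{\fM^\phi_{g,\ell}(B)}\psi_1^{a_1}\cdots\psi_\ell^{a_\ell}\,\ev^*\mu,\\
\label{I_e}
\int_{\RM_{g,\ell}}\gamma\,\cI^\phi_{g,\ell,B}(\mu)
&=\int_{\fM^\phi_{g,\ell}(B)}(\ff^*\gamma)\,\ev^*\mu\qquad\forall\,\gamma\in H^*(\RM_{g,\ell}).
\end{align}
The class $C^\phi_{g,\ell,B}\in\wt H^*(\RM_{g,\ell}\times X^\ell)$ is defined by equating
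the integral of $\gamma\,C^\phi_{g,\ell,B}\,(\mu_1\times\cdots\times\mu_\ell)$ with~\eqref{I_e}.
Both $\cI^\phi$ and $C^\phi$ exist and are unique by Poincar\'e duality.
We write $\cI_{g,\ell,B}$ for the complex analogue of~\eqref{I_e}.

\subsection{Properties of invariants I}

Abbreviate $\tau_{a_1}(\mu_1),\ldots,\tau_{a_\ell}(\mu_\ell)$ by $\tau_a(\mu)$.
The numbers~\eqref{GW_e} have the following properties.
\begin{enumerate}[label=$\R\arabic*$,leftmargin=30pt]
\item\label{R1} ({\it Effectivity I}) $\lr{\tau_a(\mu)}^\phi_{g,B}=0$ if $B$ is not effective,
if $B=0$ and $g+\ell\le1$, or if $\phi^*\mu_i=(-1)^{a_i}\mu_i$ for some~$i$.

\item\label{R2} ({\it Grading I}) $\lr{\tau_a(\mu)}^\phi_{g,B}=0$ unless
$|\mu|+2\sum a_i$ equals~\eqref{dim_e}.

\item\label{R3} ({\it String}) $\lr{\tau_a(\mu),\tau_0(1)}^\phi_{g,B}=0$.

\item\label{R4} ({\it Dilaton})
$\lr{\tau_a(\mu),\tau_1(1)}^\phi_{g,B}=2(g-1+\ell)\lr{\tau_a(\mu)}^\phi_{g,B}$.

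\item\label{R5} ({\it Divisor I}) For $h\in H^2_-(X)$,
$$\lr{\tau_a(\mu),\tau_0(h)}^\phi_{g,B}=\lr{h,B}\lr{\tau_a(\mu)}^\phi_{g,B}
+2\sum_{a_i>0}\lr{\tau_{a_1}(\mu_1),\ldots,\tau_{a_i-1}(\mu_ih),\ldots,\tau_{a_\ell}(\mu_\ell)}^\phi_{g,B}.$$
\end{enumerate}

In the first two cases of~\ref{R1}, the moduli space is empty.
In the third, $\theta_i$ reverses the orientation and preserves the integrand,
since $\theta_i^*\psi_i=-\psi_i$ and $\ev_i\circ\theta_i=\phi\circ\ev_i$.
This case contains~\ref{R3}.
Property~\ref{R2} restates~\eqref{dim_e}.

\begin{proof}[Proof of \ref{R4} and \ref{R5}]
Suppose $B\ne0$ or $g+\ell\ge2$.
Let $s_i^\pm$ be the class of the section $z_{\ell+1}^+=z_i^\pm$ of~$\pi$, cooriented by the fibers.
These sections are disjoint, and $\psi_i$ and $\psi_{\ell+1}$ vanish on the two with index~$i$.
The differential of the contraction at~$z_i^+$ vanishes only along these two,
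like $z_{\ell+1}^+-z_i^+$ and $z_{\ell+1}^--z_i^+$, respectively.
The latter function is anti-holomorphic in~$z_{\ell+1}^+$, and so $\psi_i=\pi^*\psi_i+s_i^+-s_i^-$.
Let $\Psi$ be the integrand of~\eqref{GW_e} on either space,
and let $\Psi_i$ be the same product with $a_i$ lowered by one.
Then
$$\Psi=\pi^*\Psi+\sum_{a_i>0}(s_i^+-s_i^-)\,\pi^*\Psi_i.$$
We multiply by $\psi_{\ell+1}$ or $\ev_{\ell+1}^*h$ and apply~\ref{V1}.
Both claims then follow from
\begin{equation}\label{push_e}
\pi_*\psi_{\ell+1}=2g-2+2\ell,\quad \pi_*\ev_{\ell+1}^*h=\lr{h,B},\quad
\pi_*\big((s_i^+-s_i^-)\ev_{\ell+1}^*h\big)=\ev_i^*(h-\phi^*h).
\end{equation}
The last two identities are immediate and hold for all $h\in H^2(X)$.
The first concerns only the domain, which we may deform to a smooth one.
The class $\psi_{\ell+1}$ is then the restriction to the graph of~$\sigma$ of
$c_1(K_\Sigma(\sum_{i\le\ell}(z_i^++z_i^-)))\times1$ plus the class of the diagonal of~$\Sigma^2$.
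The diagonal contributes the Lefschetz number of~$\sigma$, which is zero
because the fixed locus consists of circles.

If $B=0$ and $g+\ell\le1$, the right-hand sides vanish.
The left-hand sides vanish for $g=1$ by~\ref{V3}.
For $g=0$, the only nonempty space is $X^\phi\times\RM_{0,2}$.
On this space the $\psi$-classes are zero and the other classes come from~$X^\phi$,
so all integrals~\eqref{GW_e} vanish.
\end{proof}

\subsection{Properties of invariants II}

For a tuple $\mu$ of length $m$ whose set of labels contains~$J$, let $\mu^J$ be obtained from it by
replacing $\mu_j$ with $-\phi^*\mu_j$ for each $j\in J$, and put
$$\cI^J_{g',B'}(\mu)=(-1)^{\lr{c_1(L),\phi_*B'}}\,\cI_{g',m,B'}(\mu^J).$$
As in~\cite{GZ}, $\theta_i$ acts on the orientation system by the negative of its differential,
so that $\theta_i^*$ negates integrals of twisted classes.
In genus~0 this is the usual action on~$H^*$.
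The maps~\eqref{I_e} have the following properties whenever $g+\ell\ge2$.
\begin{enumerate}[label=$\R\arabic*$,leftmargin=30pt,start=6]
\item\label{R6} ({\it Effectivity II}) $\cI^\phi_{g,\ell,B}=0$ unless $B$ is effective.

\item\label{R7} ({\it Covariance}) $\cI^\phi_{g,\ell,B}$ is equivariant, in the graded sense,
under permutations of~$[\ell]$, and
$\cI^\phi_{g,\ell,B}(\mu_1,\ldots,\phi^*\mu_i,\ldots,\mu_\ell)=\theta_i^*\cI^\phi_{g,\ell,B}(\mu)$.

\item\label{R8} ({\it Grading II}) $|\cI^\phi_{g,\ell,B}(\mu)|=|\mu|+(g-1)n-c_1(B)$.

\item\label{R9} ({\it Fundamental Class I})
$\cI^\phi_{0,2,B}(\mu_1,1)$ is $-\lr{\mu_1,[X^\phi]}$ for $B=0$ and is zero for $B\ne0$.

\item\label{R10} ({\it Fundamental Class II})
$\cI^\phi_{g,\ell+1,B}(\mu,1)=\pi^*\cI^\phi_{g,\ell,B}(\mu)$.

\item\label{R11} ({\it Divisor II}) For $h\in H^2(X)$ and $\gamma\in H^*(\RM_{g,\ell})$,
$$\int(\pi^*\gamma)\,\cI^\phi_{g,\ell+1,B}(\mu,h)=\lr{h,B}\int\gamma\,\cI^\phi_{g,\ell,B}(\mu).$$

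\item\label{R12} ({\it Mapping to Point})
$$\cI^\phi_{g,\ell,0}(\mu)=\lr{\mu_1\cdots\mu_\ell,[X^\phi]}\cdot
\begin{cases}-1,&\text{if }g=0;\\ \pm e(\bE^\R),&\text{if }n=1,\ g\in2\Z^+;\\ 0,&\text{otherwise}.\end{cases}$$

\item\label{R13} ({\it Genus Reduction})
\begin{align*}
(\iota^\C_{g,\ell})^*\cI^\phi_{g,\ell,B}(\mu)&=\sum_{i,j}g^{ij}\,\cI^\phi_{g-2,\ell+2,B}(\mu,e_i,e_j),\\
(\iota^E_{g,\ell})^*\cI^\phi_{g,\ell,B}(\mu)&=-(-1)^{g(n+1)/2}\,\cI^\phi_{g-1,\ell+1,B}(\mu,\Gamma).
\end{align*}

\item\label{R14} ({\it Splitting}) With
$\varepsilon_j=\frac{n-1}2(g_1-1)(g_2-1)+\varepsilon(I,J;\mu)+(g_1-1)(|e_j|+|\mu_J|)$,
\begin{align*}
(\iota^\C_P)^*\cI^\phi_{g,\ell,B}(\mu)&=\sum_{B_1+B_2=B}\sum_{i,j}(-1)^{\varepsilon_j}g^{ij}\,
\cI^\phi_{g_1,|I|+1,B_1}(\mu_I,e_i)\times\cI^\phi_{g_2,|J|+1,B_2}(e_j,\mu_J),\\
(\iota^\C_{\wt P})^*\cI^\phi_{g,\ell,B}(\mu)&=(-1)^{\varepsilon(I\sqcup J,K;\mu)}\!\!\!\!
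\sum_{\fd(B')+B_0=B}\sum_{i,j}g^{ij}\,
\cI^J_{g',B'}(\mu_{I\sqcup J},e_i)\times\cI^\phi_{g_0,|K|+1,B_0}(e_j,\mu_K),\\
(\iota^\C_{g,(I,J)})^*\cI^\phi_{g,\ell,B}(\mu)&=\sum_{\fd(B')=B}\sum_{i,j}g^{ij}\,
\cI^{J\sqcup\{\ell+2\}}_{(g-1)/2,B'}(\mu,e_i,e_j),\\
(\iota^E_{g,(I,J)})^*\cI^\phi_{g,\ell,B}(\mu)&=-\sum_{\fd(B')=B}\cI^J_{g/2,B'}(\mu,\Gamma).
\end{align*}

\item\label{R15} ({\it Motivic Axiom}) The Poincar\'e dual of $\cI^\phi_{g,\ell,B}(\mu)$
is the pushforward to $\RM_{g,\ell}$ of the Poincar\'e dual of
$C^\phi_{g,\ell,B}\,(\mu_1\times\cdots\times\mu_\ell)$.
\end{enumerate}

Properties \ref{R6} and~\ref{R8} hold for the same reasons as \ref{R1} and~\ref{R2}.
Property~\ref{R7} is a change of variables in~\eqref{I_e}:
the permutations and~$\theta_i$ commute with~$\ff$,
the former preserve both integrals, and the latter negates both.
Pairing the two sides of~\ref{R15} with~$\gamma$ gives the definition of~$C^\phi$.
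We postpone \ref{R13} and~\ref{R14} to Section~\ref{splitpf_subs}.

\begin{proof}[Proof of \ref{R9}--\ref{R12}]
For $\gamma\in H^*(\RM_{g,\ell+1})$, \ref{V1} gives
$$\int\gamma\,\cI^\phi_{g,\ell+1,B}(\mu,1)=\int_{\fM^\phi_{g,\ell}(B)}(\pi_*\ff^*\gamma)\,\ev^*\mu.$$
If $g+\ell\ge2$, this equals $\int(\pi_*\gamma)\,\cI^\phi_{g,\ell,B}(\mu)$ by~\eqref{basechange_e},
which proves~\ref{R10}.
If $(g,\ell)=(0,1)$ and $B\ne0$, it vanishes because $|\gamma|\le1$,
which proves this case of~\ref{R9}.
Property~\ref{R11} follows from~\ref{V1} and the second identity in~\eqref{push_e}.

By Proposition~\ref{orient_prp}\ref{const_it}, $\fM^\phi_{0,\ell}(0)$ is oriented as
$X^\phi\times\RM_{0,\ell}$.
Both factors are odd-dimensional, so this is opposite to $\RM_{0,\ell}\times X^\phi$.
This gives \ref{R12} for $g=0$ and the rest of~\ref{R9}.
The same statement and~\ref{V3} give \ref{R12} for $n=1$ and for $g$ odd.
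In the remaining cases we argue as in~\cite{GZ}.
The Euler class in~\ref{V3} has degree~$ng$ and comes from $X^\phi\times\RM_{g,0}$,
whose dimension $n+3g-3$ is smaller than~$ng$ if $n>3$.
If $n=3$, then $X^\phi$ is parallelizable and the class comes from~$\RM_{g,0}$,
whose dimension is smaller than~$3g$.
\end{proof}

\subsection{Reconstruction of invariants}

A \textsf{tree-level system} is a collection $\{\cI_{0,\ell,B}\}$ obeying the genus~0 axioms of~\cite{KM}.
We need only two of them: $\cI_{0,\ell,B}=0$ unless $B=0$ or $\omega(B)>0$, and
$\cI_{0,3,0}(\mu_1,\mu_2,\mu_3)=\int_X\mu_1\mu_2\mu_3$.
A \textsf{$\phi$-extension} of the system is a collection $\{\cI^\phi_{0,\ell,B}\}$ obeying
the genus~0 cases of \ref{R6}--\ref{R15}, with \ref{R11} required only for $\gamma=1$.
The usual finiteness condition is understood:
for each~$\ell$, only finitely many~$B$ below a given energy have nonzero classes.
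It makes the sums in~\ref{R14} finite, and it holds for GW-invariants by Gromov compactness.

\begin{thm}\label{recon_thm}
A $\phi$-extension of a given tree-level system is determined by the numbers
$\int\cI^\phi_{0,\ell,B}(\mu)$ with $B$ effective and $\mu\in H^*_-(X)^\ell$.
If $H^*_-(X)$ is generated by $H^2_-(X)$ and $H^*_+(X)$, it is determined by those of them with
$$\ell=2,\qquad c_1(B)\le n+1,\qquad |\mu_1|=n+c_1(B)-1,\qquad |\mu_2|=2.$$
\end{thm}

Let $z^\pm$ be a conjugate pair on a connected genus~0 symmetric surface~$\Sigma$.
Call a node~$\nu$ an \textsf{upper node} for~$z^\pm$ if $\nu\ne\sigma(\nu)$ and these two nodes
cut $\Sigma$ into a chain $\Sigma^+\cup\Sigma^0_\nu\cup\Sigma^-$ with
$z^\pm\in\Sigma^\pm$ and $\nu\in\Sigma^+$.
Let $[\R D_{B_0,B'i}]\in H^2(\fM^\phi_{0,\ell}(B))$ be the sum of~$[t_\nu]$
over the upper nodes for~$z_i^\pm$ such that the map has degree~$B_0$ on~$\Sigma^0_\nu$
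and $B'$ on~$\Sigma^+$.
Its cap product with the virtual class is the virtual class of the corresponding stratum.

\begin{thm}\label{TRR_thm}
For all $i\in[\ell]$, $B\in H_2(X;\Z)$, and $\mu\in H^2(X)$,
$$\lr{\mu,B}\,\psi_i=\ev_i^*(\phi^*\mu-\mu)+\sum_{B_0+\fd(B')=B}\lr{\mu,B_0}\,[\R D_{B_0,B'i}]
\ \in H^2\big(\fM^\phi_{0,\ell}(B)\big).$$
\end{thm}

This theorem is the next lemma for the universal curve, with $\alpha$ the pullback of~$\mu$.

\begin{lmm}\label{TRR_lmm}
Let $\cC\to T$ be a family of connected genus~0 symmetric surfaces over a compact base,
with a conjugate pair $z^\pm$ of disjoint sections through smooth points.
Let $\psi$ be the cotangent class at~$z^+$.
If $\alpha\in H^2(\cC)$ has degree~$d$ on the fibers, then
$$d\,\psi=(z^-)^*\alpha-(z^+)^*\alpha+\sum_{\nu\ \mathrm{upper}}\lr{\alpha,\Sigma^0_\nu}\,[t_\nu].$$
\end{lmm}

\begin{proof}
For any node~$\nu$, let $\Sigma_\nu$ be the side of~$\nu$ not containing~$z^+$ and
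$d_\nu=\lr{\alpha,\Sigma_\nu}$.
In a versal family, the curves $\Sigma_\nu$ sweep out a divisor lying over $t_\nu=0$.
It has degree~$-1$ on the component of~$\Sigma_\nu$ through~$\nu$,
degree~$1$ on the other component through~$\nu$, and degree~$0$ on the rest.
Therefore
$$\beta=\alpha-d\,[z^+]+\sum_\nu d_\nu[\Sigma_\nu]$$
has degree~$0$ on every component of every fiber.
The fibers are connected and have $H^1=0$, so $\beta$ comes from~$T$ by the Leray spectral sequence.
Its pullbacks by $z^+$ and~$z^-$ thus agree:
$$(z^+)^*\alpha+d\,\psi=(z^-)^*\alpha+\sum_{z^-\in\Sigma_\nu}d_\nu[t_\nu].$$
The nodes in this sum form a chain, which $\sigma$ reverses.
Since $\ov{t_\nu}$ is a smoothing parameter for~$\sigma(\nu)$, we have $[t_{\sigma(\nu)}]=-[t_\nu]$.
A node in the middle of the chain thus contributes zero.
An upper node and its conjugate together contribute
$(d_\nu-d_{\sigma(\nu)})[t_\nu]=\lr{\alpha,\Sigma^0_\nu}[t_\nu]$.
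\end{proof}

From now on $S$ denotes a subset of $\{1^\pm,\ldots,\ell^\pm\}$ with $|S|\ge2$
that contains no conjugate pair, and $\ov S$ denotes its conjugate.
Let $D_S=D_{\ov S}\subset\RM_{0,\ell}$ consist of the curves in which a node cuts off
a subcurve~$\Sigma_S$ marked exactly by~$S$.
This is the image of an embedding $\iota^\C_{\wt P}$ if $|S|<\ell$
and of an embedding $\iota^E_{0,(I,J)}$ if $|S|=\ell$.

\begin{prp}\label{detect_prp}
If $\beta\in H^*(\RM_{0,\ell})$ has zero integral and vanishes on every~$D_S$, then $\beta=0$.
\end{prp}

\begin{proof}
This is clear for the circle~$\RM_{0,2}$.
We pass from $\ell$ to $\ell+1$ using $\pi\colon\RM_{0,\ell+1}\to\RM_{0,\ell}$.
Write $D'$ for the strata of~$\RM_{0,\ell+1}$ and $*$ for the label $(\ell+1)^+$.
By Lemma~\ref{fiber_lmm}, each fiber of~$\pi$ fits into an exact sequence
$$0\lra H_2(\wh\Sigma)\lra H_2(\Sigma)\stackrel{\partial}{\lra}
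\bigoplus_{\text{real nodes}}H_1(S^1)\lra H_1(\wh\Sigma)\lra0.$$
The component of $\partial$ at an $E$-node is zero.
At an $H$-node, it is twice the difference of the multiplicities of the two adjacent components.
Since the dual graph of~$\Sigma$ is a tree, there are two cases.
\begin{itemize}[leftmargin=*]
\item The $\sigma$-invariant components form a nonempty subtree whose edges are the $H$-nodes,
and there is no $E$-node.
Then $\partial$ is onto, so $H_1(\wh\Sigma)=0$.
A basis of $H_2(\wh\Sigma)$ consists of $[\wh\Sigma]$ and the classes~$[\Sigma_S]$,
of which there is one for each non-invariant component.
\item The only real node is an $E$-node.
Then its circle is a basis of $H_1(\wh\Sigma)$, and the classes $[\Sigma_S]$ are a basis of $H_2(\wh\Sigma)$.
The two with $|S|=\ell$ add up to~$[\wh\Sigma]$.
\end{itemize}

If $|S|=\ell$ and $1^-\in S$, let $Z_S=D'_S$ and $r_S=1$;
the fibers of $\pi\colon Z_S\to D_S$ are the circles above.
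For every other~$S$, let $Z_S=D'_{S\cup*}$ and $r_S=2$;
the fibers of $\pi\colon Z_S\to D_S$ are the curves~$\Sigma_S$.
In both cases above, a point, the cycle~$[\wh\Sigma]$, and the nonempty fibers of the~$Z_S$
form a basis of~$H_*(\wh\Sigma)$.
Restriction to the section $D'_{\{1^+,*\}}$ and the maps~\eqref{trace_e} for $\pi$ and
$\pi|_{Z_S}$ thus define a morphism
$$R\pi_*\Q\lra\Q\oplus\Q[-2]\oplus\bigoplus_S\Q_{D_S}[-r_S]$$
which is an isomorphism on all stalks, by proper base change.
Taking cohomology gives
\begin{equation}\label{decomp_e}
H^k(\RM_{0,\ell+1})\approx H^k(\RM_{0,\ell})\oplus H^{k-2}(\RM_{0,\ell})\oplus\bigoplus_SH^{k-r_S}(D_S).
\end{equation}

Let $\beta\in H^*(\RM_{0,\ell+1})$ satisfy the assumptions.
All its components in~\eqref{decomp_e} other than $\pi_*\beta$ factor through restrictions
to strata and so vanish.
Over~$D_S$, the cycle $[\wh\Sigma]$ is the sum of the fiber cycles of
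$D'_{S\cup*}$, of $D'_{\ov S\cup*}$, and, if $|S|<\ell$, of~$D'_S$.
Hence $\pi_*\beta$ vanishes on every~$D_S$.
Since $\int\pi_*\beta=\int\beta=0$, the inductive assumption gives $\pi_*\beta=0$.
\end{proof}

The isomorphism~\eqref{decomp_e} recovers the recursion for the Betti numbers in~\cite{CGZ},
where it is deduced from the generation of the cohomology ring by the classes~$[D_S]$.

\begin{proof}[Proof of Theorem~\ref{recon_thm}]
Let $\delta_{\ell,B}$ be the difference of two distinct extensions.
Choose $\delta_{\ell,B}\ne0$ with $\ell$ minimal and then with $\omega(B)$ minimal.
By the second and fourth identities of~\ref{R14} and the minimality of~$\ell$,
each class $\delta_{\ell,B}(\mu)$ vanishes on all~$D_S$.
By Proposition~\ref{detect_prp}, $\int\delta_{\ell,B}(\mu)\ne0$ for some~$\mu$.
By~\ref{R7}, this integral vanishes when an entry lies in~$H^*_+(X)$,
so we can take $\mu\in H^*_-(X)^\ell$.
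This proves the first claim.

The additional assumption says that $H^*_-(X)=H^*_+(X)\cdot H^2_-(X)$.
We can thus take $\mu_1=\mu_0h$ with $\mu_0\in H^*_+(X)$ and $h\in H^2_-(X)$.
Apply Lemma~\ref{TRR_lmm} over $\RM_{0,\ell+1}$ to the pair~$z_1^\pm$ and $\alpha=[z_2^+]-[z_3^+]$.
This gives the relation of~\cite{GZenum},
$$\sum_{1^+\in S,\ 2^\pm\notin S}[D_S]=\sum_{1^+\in S,\ 3^\pm\notin S}[D_S],$$
with $D_S$ cooriented by the node that cuts off~$S$.
Multiply it by $\delta_{\ell+1,B}(\mu_0,h,\mu_2,\ldots,\mu_\ell)$ and integrate.
By~\ref{R14}, the term of~$D_S$ involves $\delta_{\ell+2-|S|,B-\fd(B')}$.
By the choice of $\ell$ and~$B$, only $|S|=2$ and $B'=0$ contribute.
The sets $\{1^+,k^\pm\}$ with $k\ge4$ occur on both sides.
The sets $\{1^+,3^\pm\}$ and $\{1^+,2^\pm\}$ leave
$$2\int\delta_{\ell,B}(\mu_0\mu_2,h,\mu_3,\ldots,\mu_\ell)
=2\int\delta_{\ell,B}(\mu_0h,\mu_2,\ldots,\mu_\ell)\ne0.$$
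If $\ell\ge3$, the left-hand side vanishes by \ref{R7}, \ref{R11}, and the minimality of~$\ell$.
Thus $\ell=2$ and $\int\delta_{2,B}(\mu_0\mu_2,h)\ne0$.
By~\ref{R8}, $|\mu_0\mu_2|=n+c_1(B)-1$.
This degree is at most~$2n$, so $c_1(B)\le n+1$.
\end{proof}

\section{Genus reduction and splitting}
\label{split_sec}

In this section symmetric surfaces may be disconnected.
We write $\chi=1-g$ for the holomorphic Euler characteristic and $K$ for the dualizing sheaf.

\subsection{Comparisons of orientations}
\label{orient_subs}

For a real bundle pair~$V$ over a symmetric surface, let $\lambda(V)$ be the determinant line of
a real Cauchy-Riemann operator on~$V$.
The index of this operator is $\chi\operatorname{rk}V+\deg V$.
Put $\lambda=\lambda(\mathcal O)$.
Isomorphisms of real lines are considered up to positive multiples.
We use the basic properties of determinant lines~\cite{Zdet}.
Exact triples of operators induce isomorphisms of determinants, which are associative,
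are continuous in families, and preserve the complex orientations in the $\C$-linear case.
Interchanging factors of indices $k_1$ and~$k_2$ costs the sign $(-1)^{k_1k_2}$.
An oriented factor of even index can thus be canceled from any position in a tensor product.

This applies to a square $\lambda(V)^{\otimes2}$, oriented by $v\otimes v$.
It also applies to an inclusion $V'\subset V$ of sheaves that differ only at a non-real pair~$x^\pm$,
since the invariant sections of $V/V'$ are identified with its stalk at~$x^+$, a complex vector space.
We call the resulting isomorphisms $\lambda(V')\approx\lambda(V)$ and their compositions \textsf{elementary}.
They commute with one another.
An example is $\lambda(V)\approx\lambda(q^*V)$,
where $q\colon\wt\Sigma\to\Sigma$ normalizes a conjugate pair of nodes.

We now recall the orientation of \cite{GZ1,GI,GZgeom}.
Let $W$ be a real bundle pair of odd rank~$r\ge3$ with a trivialization of $\Top_\C W$ and
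a compatible spin structure on its real part.
By \cite[Proposition~5.2]{GZ1} and \cite[Theorems~1.1,~1.2]{RBP},
exactly one homotopy class of trivializations of~$W$ induces these data.
Canceling squares, we obtain
$$c_W\colon\lambda(W)\approx\lambda^{\otimes r}\approx\lambda.$$
This is used in two ways.
\begin{itemize}[leftmargin=*]
\item For a real map~$u$, the real orientation provides such data on
$W=u^*(TX\oplus L^*\oplus\phi^*\ov{L}{}^*)$.
Here $L^*\otimes\phi^*\ov{L}{}^*$ is identified with $\Top_\C(L^*\oplus\phi^*\ov{L}{}^*)$ by
$v\otimes w\mapsto-\sqrt{-1}\,(v,0)\wedge(0,w)$,
which gives $L^*|_{X^\phi}$ its complex orientation.
The invariant sections of the last two summands of~$W$ project isomorphically onto the sections of~$u^*L^*$.
This gives their determinant the \textsf{projection orientation}.
Canceling this determinant from~$c_W$ yields $a\colon\lambda(u^*TX)\approx\lambda$.

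\item Let $A$ be a rank~1 real bundle pair with orientable real part; its degree is then even.
The bundle $W=A^2\oplus A^*\oplus A^*$ has trivial determinant,
and the frames $(v^2,v^*,v^*)$ define a spin structure on its real part.
Canceling the square $\lambda(A^*)^{\otimes2}$ from~$c_W$ yields $b_A\colon\lambda(A^2)\approx\lambda$.
\end{itemize}
Let $\Sigma$ be smooth and stable, and let $z$ be the divisor of all its marked points.
The cotangent space of the moduli space at~$\Sigma$ is the real part of $H^0(K^2(z))$.
Let $b$ be the composition
\begin{equation}\label{b_e}
\Top T\RM_{g,\ell}\approx\lambda\big(K^2(z)\big)\approx\lambda(K^2)\stackrel{b_K}{\approx}\lambda,
\qquad\text{multiplied by}\quad(-1)^{\ell+|\sigma|}\epsilon^{\,g-1}.
\end{equation}
The first isomorphism takes a basis to its dual basis, and the second is elementary.
The number $|\sigma|$ counts the fixed circles.
The constant $\epsilon=\pm1$ reflects a choice of sign in Serre duality and
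is fixed by requiring $b$ to give the orientation~\eqref{CR_e}.
The dual of the complex orientation of~$\C$ is opposite to the complex orientation of its dual,
so the factor $(-1)^\ell$ makes $b$ compatible with the orientation of the fibers of~$\pi$.

The cited construction shows that $a$ and $b$ extend continuously over nodal domains.
The spaces of maps are oriented, after adding marked pairs if the domain is unstable, by
\begin{equation}\label{orient_e}
\Top T\fM^\phi_{g,\ell}(B)\approx\lambda(u^*TX)\otimes\Top T\RM_{g,\ell}
\stackrel{a\otimes b}{\approx}\lambda^{\otimes2}.
\end{equation}
Since $\lambda\approx\Top\bE^\R$ for connected surfaces, $b$ also makes $e(\bE^\R)$
a twisted class, as required in~\ref{R12}.

\begin{prp}\label{orient_prp}
The orientations~\eqref{orient_e} have the following properties.
\begin{enumerate}[label=(\arabic*),leftmargin=*]
\item\label{union_it} On maps from $\Sigma_1\sqcup\Sigma_2$, the orientation is
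$(-1)^{\frac{n-1}2\chi_1\chi_2}$ times the product orientation.
\item\label{dbl_it} On doublets of degree~$B'$ maps from genus~$g'$ curves marked by $I\sqcup J$,
it is $(-1)^{\lr{c_1(L),\phi_*B'}+|J|}$ times the complex orientation.
\item\label{node_it} The two descriptions of $\fN$ in~\ref{V2} induce the same orientation on~it.
\item\label{const_it} On constant maps, the orientation is determined by that of~$X^\phi$,
by the same rule at all points.
In genus~0, it is the product orientation of $X^\phi\times\RM_{0,\ell}$.
\end{enumerate}
\end{prp}

\begin{proof}
For the constant map to $p\in X^\phi$, the distinguished trivialization of~$W$ is given by any
oriented basis of $T_pX^\phi\oplus L_p^*$.
This gives~\ref{const_it}, since $\lambda=\R$ in genus~0.

The signs in \ref{union_it}--\ref{node_it} are locally constant and are unchanged by adding marked pairs.
We may thus assume that the domain is stable and has no nodes other than the pair~$x^\pm$ in~\ref{node_it}.
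For each isomorphism above, we ask whether it is multiplicative under disjoint unions,
whether it preserves the complex orientations on a doublet, and
whether it commutes with the elementary isomorphisms of normalization at~$x^\pm$.
For~$b$, the last comparison also cancels the normal line with its complex orientation.
We claim that the exponents of $-1$ measuring the failure are as follows:
$$\begin{array}{c|ccc}
&\text{union}&\text{doublet}&\text{node}\\ \hline
\rule{0pt}{13pt}c_W&\frac{r-1}2\chi_1\chi_2&0&0\\[3pt]
b_A&0&0&0\\[3pt]
a&\frac{n+1}2\chi_1\chi_2&\quad1-g'+\lr{c_1(L),\phi_*B'}\quad&1\\[3pt]
b&0&1-g'+|J|&1
\end{array}$$
The sum of the last two rows gives \ref{dbl_it} and~\ref{node_it}.
For~\ref{union_it}, one must also move the tangent space of the first Deligne-Mumford factor
past the determinant of the second map.
This adds~$\chi_1\chi_2$ and gives the stated sign.

{\it The row $c_W$.}
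The distinguished trivializations are preserved by restriction and by normalization,
so we may take $W$ trivial.
Reordering $(\lambda_1\otimes\lambda_2)^{\otimes r}$ into
$\lambda_1^{\otimes r}\otimes\lambda_2^{\otimes r}$ takes $\binom r2$ interchanges,
and $\binom r2\equiv\frac{r-1}2$ modulo~2.
In the other two columns only complex factors are moved.

{\it The row $b_A$.}
Under a union, $c_W$ with $r=3$ contributes $\chi_1\chi_2$.
So does the square $\lambda(A^*)^{\otimes2}$, because $A$ has even degree on both parts.
In the other two columns the square contributes nothing, as for~$c_W$.

{\it The row $a$.}
Here $r=n+2$, and the projection orientation is multiplicative under unions.
On a doublet $\Sigma\sqcup\ov\Sigma$, projection to~$u^*L^*$ and restriction to~$\Sigma$
give the same complex structure on the sections of $u^*L^*|_\Sigma$ and
opposite ones on the sections of $u^*L^*|_{\ov\Sigma}$.
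The complex index of the latter bundle is $1-g'+\lr{c_1(L),\phi_*B'}$.
At a node, the elementary isomorphism uses the complex orientation of
$L^*_{u(x^+)}\oplus\ov{L}{}^*_{u(x^-)}$.
The two projection orientations are instead related by that of $L^*_{u(x^+)}\oplus L^*_{u(x^-)}$,
which is opposite.

{\it Twisting.}
For the last row we need one more fact.
If $A$ is holomorphic and $A'=A(y^++y^-)$ for a non-real pair of smooth points~$y^\pm$,
then the elementary isomorphism $\lambda(A^2)\approx\lambda(A'^2)$ takes $b_A$ to~$b_{A'}$.
Indeed, the sign of this comparison is constant in families.
Blow up $\Sigma\times\C$ at $(y^\pm,0)$, pull back~$A$, and take the fibers over~$\R$.
In the central fiber, $y^\pm$ lie on a conjugate pair of spheres attached to~$\Sigma$.
By the row~$b_A$, we may detach the spheres and treat the two parts separately.
On~$\Sigma$ we now have $A'=A$.
On the doublet of spheres, all three isomorphisms preserve the complex orientations.

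{\it The row $b$.}
Each step of~\eqref{b_e}, and the numerical factor, is multiplicative under unions.
On a doublet with $J=\emptyset$, passing to the dual basis contributes the complex dimension $3g'-3+\ell$,
and the numerical factor contributes~$\ell$.
Interchanging the points of a pair reverses the second step of~\eqref{b_e}, which accounts for~$|J|$.

For the node, let $x$ be the divisor of the four preimages of~$x^\pm$ in~$\wt\Sigma$,
so that $q^*K=\wt K(x)$.
Over the deformations of~$\Sigma$, the spaces $H^0(K^2(z))$ form the logarithmic cotangent bundle;
see \cite[Section~2]{HM}.
Let $t$ smooth~$x^+$, and let $s_k$ be real coordinates along $t=0$.
The real part of this bundle consists of the forms
$$w\,\frac{dt}t+\bar w\,\frac{d\bar t}{\bar t}+\sum_kw_k\,ds_k,\qquad w\in\C,\quad w_k\in\R.$$
At $t=0$, the forms $ds_k$ span the cotangent space $H^0(\wt K^2(z+x))$ of the marked curve~$\wt\Sigma$,
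and $w$ is a complex coordinate on the stalk at~$x^+$ of the quotient $K^2(z)/q_*\wt K^2(z+x)$.
For $t\ne0$, the complex orientation of the $w$-line is opposite to the dual of that of the $t$-line.
The first step of~\eqref{b_e} thus anticommutes with the elementary isomorphism
$\lambda(K^2(z))\approx\lambda(\wt K^2(z+x))$.
The second step is itself elementary and contributes no sign.
The third contributes none either, since the elementary isomorphisms take $b_K$ to $b_{\wt K(x)}$
by the row~$b_A$, and $b_{\wt K(x)}$ to~$b_{\wt K}$ by twisting twice.
The numerical factors for $\Sigma$ and~$\wt\Sigma$ are equal.
\end{proof}

\subsection{Proof of \ref{R13} and \ref{R14}}
\label{splitpf_subs}

{\it Conjugate pairs of nodes.}
Let $\iota\colon M'\to\RM_{g,\ell}$ be one of the four immersions~$\iota^\C$.
Let $\fM'$ be the space of real stable maps of total degree~$B$ whose stabilized domains lie in~$M'$,
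and let $\fN\subset\fM'$ be the locus $\ev_{\ell+1}=\ev_{\ell+2}$.
A non-real node of a stabilized domain comes from a chain of non-real nodes of the domain,
and its smoothing parameter pulls back to the product $t_1\cdots t_m$ of theirs.
The loci $t_k=0$ are the local branches of the gluing map $\fN\to\fM^\phi_{g,\ell}(B)$.
Just as in the complex case, $\iota$ thus pulls back under~$\ff$ to this gluing map,
with multiplicity one and with its complex coorientation.
The codimension is even, so \ref{V2} and Proposition~\ref{orient_prp}\ref{node_it} give
\begin{equation}\label{glue_e}
\int_{M'}\gamma\,\iota^*\cI^\phi_{g,\ell,B}(\mu)
=\int_{\fN}(\ff^*\gamma)\,\ev^*\mu
=\sum_{i,j}g^{ij}\int_{\fM'}(\ff^*\gamma)\,\ev^*(\mu,e_i,e_j)
\end{equation}
for all $\gamma\in H^*(M')$.
For $\iota^\C_{g,\ell}$, this is the first identity of~\ref{R13}.
On a doublet, the evaluation map with a label in~$J$ is the complex evaluation map followed by~$\phi$.
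By Proposition~\ref{orient_prp}\ref{dbl_it}, a doublet therefore contributes~$\cI^J_{g',B'}$.
This gives the third identity of~\ref{R14}.

For $\iota^\C_P$, take $\gamma=\gamma_1\times\gamma_2$ and put
$\eta_1=\ev^*(\mu_I,e_i)$ and $\eta_2=\ev^*(e_j,\mu_J)$.
Let $\cI_1$ and $\cI_2$ be the corresponding classes on the two factors of~$M'$.
Since $e_i\times e_j$ has even degree,
$\ev^*(\mu,e_i,e_j)=(-1)^{\varepsilon(I,J;\mu)}\eta_1\times\eta_2$.
For the product orientation,
$$\int\ff^*(\gamma_1\times\gamma_2)\,(\eta_1\times\eta_2)
=(-1)^{|\gamma_2||\eta_1|}\!\int\!\gamma_1\cI_1\int\!\gamma_2\cI_2
=(-1)^{|\gamma_2|(|\eta_1|+|\cI_1|)}\!\int(\gamma_1\times\gamma_2)(\cI_1\times\cI_2).$$
By~\ref{R8}, $|\eta_1|+|\cI_1|\equiv g_1-1$ modulo~2.
Since \eqref{dim_e} is even, these integrals vanish unless $|\gamma_2|\equiv|e_j|+|\mu_J|$.
Adding the exponent of Proposition~\ref{orient_prp}\ref{union_it}, we get~$\varepsilon_j$
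and the first identity of~\ref{R14}.
The second identity is the same computation with a doublet as the first factor.
Its genus $g_1=2g'-1$ is odd, so only the sign from reordering~$\mu$ survives.

{\it Isolated real nodes.}
Let $\iota\colon M'\to\RM_{g,\ell}$ be $\iota^E_{g,\ell}$ or $\iota^E_{g,(I,J)}$.
Instead of gluing the two points of the last pair to each other, attach to them
a real rational curve carrying one new pair.
This is the immersion
$$\kappa\colon M'\times\RM_{0,2}\lra\RM_{g,\ell+1}$$
given by $\iota^\C_P$ with $P=(g-1,0;[\ell],\{\ell+1\})$ or
by $\iota^\C_{\wt P}$ with $\wt P=(g/2,0;I,J,\{\ell+1\})$.
Forgetting the new pair contracts the rational curve, so $\pi\circ\kappa=\iota\circ\mathrm{pr}_1$.

We check that this equality respects the identifications of orientation systems.
Let $s$ be coordinates on~$M'$, and let $\xi_1$ be the coordinate on the plus branch of the $E$-node.
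Then $(s,t)$ are coordinates on~$\RM_{g,\ell}$, and $(s,r,x)$ as in~\eqref{Echart_e} are coordinates
on~$\RM_{g,\ell+1}$ in which $\kappa$ is the locus $x=0$.
In the coordinate $\zeta=x/\xi_1$ on the attached sphere, the plus and minus nodes lie at $0$ and~$\infty$,
and the new pair lies at $1$ and~$1/r$.
Thus $r$ is the cross ratio~\eqref{CR_e}, and $x=\xi_1\zeta$ smooths the plus node.
The immersion $\iota$ matches the orientation $(s)$ with~$(s,t)$.
The map $\pi$ matches the latter with $(s,t,x)$, which equals $(s,r,x)$ because $t=r|x|^2$.
Finally, $\kappa$ matches $(s,r,x)$ with the product orientation~$(s,r)$.

By~\ref{R10}, we therefore have
$$\big(\iota^*\cI^\phi_{g,\ell,B}(\mu)\big)\times1=\kappa^*\pi^*\cI^\phi_{g,\ell,B}(\mu)
=\kappa^*\cI^\phi_{g,\ell+1,B}(\mu,1).$$
Expand the right-hand side by the first or second identity of~\ref{R14}.
By~\ref{R9}, only degree~$0$ contributes to the second factor, which then equals $-\lr{e_j,[X^\phi]}$.
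In particular, $|e_j|=n$ is odd in every nonzero term.
By~\eqref{Gamma_e}, the sum over $i$ and~$j$ inserts $-\Gamma$ into the first factor.
For $\iota^\C_{\wt P}$ there is no further sign.
For $\iota^\C_P$, we have $\varepsilon_j\equiv\frac{n-1}2g+g=\frac{n+1}2g$.
This proves the last identities of \ref{R13} and~\ref{R14}
and completes the proof of Theorem~\ref{main_thm}.\qed

\subsection{Three examples}
\label{eg_subs}

These examples justify Remark~\ref{corr_rmk} and are not used in the proof.
For the first two, let $X=\C/(\Z+\sqrt{-1}\,\Z)$ with complex conjugation,
with $L$ trivial and $TX$ trivialized by~$\partial/\partial z$.
The two real circles are oriented in parallel, so $\Gamma\ne0$.
Choose $\alpha\in H^1(X)$ with $\int_X\alpha\Gamma=1$.
In degree~$[X]$ and genus~1, the real and the complex spaces of unmarked maps are single regular points.

(a) Restricted to $z_1^+=z_2^+$, the class $\cI^\phi_{1,2,[X]}(\alpha,\Gamma)$ becomes
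$\cI^\phi_{1,1,[X]}(\alpha\Gamma)$, whose integral is~$\pm1$.
Take $P=(0,1;\{1\},\{2\})$, $\mu=(1,\alpha)$, and $B=[X]$ in~\ref{R14}.
The right-hand side is $\pm1\times\cI^\phi_{1,2,[X]}(\Gamma,\alpha)\ne0$,
and only terms with $|e_j|=1$ contribute.
Omitting $(-1)^{(g_1-1)|e_j|}$ changes its sign.

(b) By the last identity of~\ref{R14}, $\cI^\phi_{2,3,2[X]}(\alpha,\alpha,\Gamma)$ restricts to
$-\cI_{1,4,[X]}(\alpha,\alpha,\Gamma,\Gamma)$.
The integral of the latter over the stratum $z_1=z_3$, $z_2=z_4$ is~$\pm1$.
Both sides of the second identity of~\ref{R13} are thus nonzero for $g=3$,
$\mu=(\alpha,\alpha)$, and $B=2[X]$.
Our sign is~$+1$, while $(-1)^{g+|\mu|}=-1$.
Reversing the convention~\eqref{CR_e} would negate our sign,
but the printed one would then fail for $g=2$, $\mu=(\alpha)$, and $B=[X]$.
In the last identity of~\ref{R14}, the two signs differ only for even~$|\mu|$.
The printed version then amounts to the vanishing of an odd-degree class on~$\CM_{g/2,\ell+1}$,
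which we do not assert.

(c) Let $X=(\P^1)^3$ with $\phi(x_1,x_2,x_3)=(\bar x_1,\bar x_3,\bar x_2)$.
Then $X^\phi=S^1\times S^2$, and there is a real orientation with $L=\mathcal O(1,1,1)$.
Let $h_k$ be the point class of the $k$-th factor and $B$ the homology class of the first factor.
The space $\fM^\phi_{0,1}(B)$ is regular, has no upper nodes, and is embedded by $\ev_1$ as $\P^1\times S^2$.
For $\mu=h_2$, the printed formula reads $\ev_1^*h_2=0$.
However, the integral of $\ev_1^*(h_1h_2)$ is~$\pm1$.

\end{document}
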